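\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathscr D}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\one}{\mathbf 1}
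\newcommand{\bx}{\mathbf x}
\newcommand{\be}{\mathbf e}

\title[Strong monodromy for quasi-ordinary tuples]{The Multivariable Strong Monodromy Conjecture for Quasi-Ordinary Tuples and Their Compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tan showed that, for a tuple of plane curve germs, the poles of the local topological zeta function lie in the zero locus of the Bernstein--Sato ideal. We extend this theorem to quasi-ordinary tuples in any number of variables, and we prove it with multiplicities: every element of the ideal clears the denominator of the zeta function. The conclusion persists when the coordinates are replaced by germs in disjoint sets of variables that satisfy a reduced form of the conjecture. It therefore holds, in every dimension, for all germs obtained by composing arbitrary functions of two variables so that each variable is used once. The proof realizes the zeta function as a period of a chain built on the tree of roots.
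\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Bernstein--Sato ideals}

Let $(X,0)$ be a smooth complex germ. By a \emph{tuple} we mean a sequence $F=(f_1,\ldots,f_r)$ of nonzero holomorphic germs vanishing at $0$. We put $h=f_1\cdots f_r$. The Bernstein--Sato ideal of $F$ is
\[
B_{F,0}=\{b\in\C[s_1,\ldots,s_r]\mid b(s)F^s\in\D_{X,0}[s]\,hF^s\}.
\]
It is nonzero by \cite{Sabbah}. For a single germ $f$ it is generated by the Bernstein--Sato polynomial $b_f$, and we write $\tilde b_f=b_f/(s+1)$.

Choose a log resolution $\pi$ of $h$. Let $D_j$ be the components of the total transform, let $N_j\in\Z_{\ge0}^r$ be the vector of orders of $F$ along $D_j$, and let $\nu_j-1$ be the order of the Jacobian. The local topological zeta function \cite{DL92,Budur} is
\begin{equation}\label{eq:zeta}
Z^{\mathrm{top}}_{F,0}(s)=\sum_I\chi\bigl(D_I^\circ\cap\pi^{-1}(0)\bigr)\prod_{j\in I}\frac1{N_j\cdot s+\nu_j},
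\end{equation}
where the $D_I^\circ$ are the normal crossing strata. For $r=1$, the twisted function $Z_{f,0}^{(e)}$ of Denef--Loeser keeps only the terms in which $e$ divides $N_j$ for all $j\in I$.

\subsection{The multivariable problem}

Budur's multivariable Strong Monodromy Conjecture \cite[Conjecture~1.17]{Budur} asserts that the polar locus $\PL(Z^{\mathrm{top}}_{F,0})$ lies in the zero locus $Z(B_{F,0})$. Its version with multiplicities is
\begin{equation}\label{eq:SM}
B_{F,0}\cdot Z^{\mathrm{top}}_{F,0}\subseteq\C[s].\tag{SM}
\end{equation}
We say that a single germ $f$ satisfies the \emph{reduced form} of the conjecture if
\begin{equation}\label{eq:R}
b_f\,Z^{\mathrm{top}}_{f,0}\in\C[s]\quad\text{and}\quad\tilde b_f\,Z^{(e)}_{f,0}\in\C[s]\ \text{ for all }e\ge2.\tag{R}
\end{equation}
This is stronger than the conjecture $b_fZ^{(e)}_{f,0}\in\C[s]$ of \cite{DL92} only at $s=-1$. A coordinate function satisfies \eqref{eq:R}.

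Let $G=(G_1,\ldots,G_r)$ be a tuple on $W=(\C^{d+1},0)$, $d\ge1$, and put $k=G_1\cdots G_r$. We call $G$ \emph{quasi-ordinary} if there are coordinates $x_0=y,x_1,\ldots,x_d$ in which the reduced equation of $(k=0)$ is a product of a unit, some of $x_1,\ldots,x_d$, and a Weierstrass polynomial in $y$ whose discriminant is a monomial times a unit. We call the coordinates \emph{adapted} if this holds for $(yk=0)$. Adapted coordinates always exist for a quasi-ordinary tuple (Lemma~\ref{lem:adapted}). When $d=1$, every tuple is quasi-ordinary and all coordinates are adapted.

\subsection{Previous results}

For one plane curve, Loeser \cite{Loeser} proved that poles are roots of $b_f$, with multiplicities when the curve is reduced. Blanco \cite{Blanco} obtained the multiplicities in general. Tan \cite[Theorem~A]{Tan} proved $\PL(Z^{\mathrm{top}}_{F,0})\subseteq Z(B_{F,0})$ for all tuples of plane curves. That paper leaves the multiplicities open, and in dimension $n>2$ it obtains the inclusion for poles of order $n$.

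In higher dimension the strong conjecture has been established for particular classes. Recent cases are hyperplane arrangements \cite{DY,Wu} and certain homogeneous polynomials \cite{BV,Saito26}. For a quasi-ordinary power series, Artal Bartolo, Cassou-Nogu\`es, Luengo and Melle Hern\'andez \cite{ACLM} computed the zeta functions and proved the weak conjecture, which concerns monodromy eigenvalues.

The monodromy of a composition $G(g_0,g_1)$ was studied by N\'emethi \cite{Nemethi}, and its motivic Milnor fibre by Guibert--Loeser--Merle \cite{GLM}. For the sum $g_0+g_1$ there are Thom--Sebastiani theorems for zeta functions \cite{DL99} and for $b$-functions \cite{Saito94}. Twisted zeta functions of suspensions are computed in \cite{AGGL}.

\subsection{Main results}

In all statements the entries of a tuple may be reducible or nonreduced, and they may share factors.

\begin{maintheorem}[= Corollary~\ref{cor:qo}]\label{A}
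Every quasi-ordinary tuple $F$, in any number of variables, satisfies
\[
B_{F,0}\cdot Z^{\mathrm{top}}_{F,0}\subseteq\C[s].
\]
\end{maintheorem}

In two variables this is Tan's theorem together with the multiplicities. It is a special case of the following substitution theorem.

\begin{maintheorem}[= Theorem~\ref{thm:main}]\label{B}
Let $G$ be a quasi-ordinary tuple in adapted coordinates, for instance any plane curve tuple. Let $g_0,\ldots,g_d$ be germs in disjoint sets of variables that satisfy \eqref{eq:R}. Then $F=G(g_0,\ldots,g_d)$ satisfies \eqref{eq:SM}. If $r=1$, then $F$ satisfies \eqref{eq:R}.
\end{maintheorem}

The last assertion allows the theorem to be iterated, which gives an unconditional statement.

\begin{maintheorem}[= Corollary~\ref{cor:iterate}]\label{Cthm}
Let $\mathscr K$ be the smallest class of germs that contains the coordinate functions and is closed under the substitutions of Theorem~\ref{B} with $r=1$. Every germ in $\mathscr K$ satisfies \eqref{eq:R}. In particular, this holds for every iterated composition of two-variable germs in which each variable occurs once.
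\end{maintheorem}

The main step needs no hypothesis on the $g_i$. Let $Z_G(s,u)$ be the zeta function of the tuple $(G,x_0,\ldots,x_d)$ evaluated at $(s,u-\one)$.

\begin{maintheorem}[a case of Theorem~\ref{thm:transfer}]\label{Dthm}
Let $G$ be as in Theorem~\ref{B}, let $g_0,\ldots,g_d$ be arbitrary nonzero nonunit germs in disjoint sets of variables, and put $F=G(g_0,\ldots,g_d)$. If $b_{g_i}(-u_i)=0$ for every $i$, then $B_{F,0}\cdot Z_G(s,u)\subseteq\C[s]$.
\end{maintheorem}

\subsection{Outline of the proofs}

The function $Z_G(s,u)$ is a sum over the vertices of the tree of roots of $yk$, and each vertex carries a punctured projective line. We show that the coefficient of a vertex is a period of a multivalued one-form on this line. The use of such periods to detect roots goes back to Loeser \cite{Loeser}, who applied a nonvanishing result of Deligne--Mostow \cite{DM}. It also underlies \cite{Blanco,Tan}.

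After a substitution the one-form can be exact although the pole is present (Example~\ref{ex:exact}), so closed cycles on one line no longer suffice. We use paths that end at punctures, and we continue them through the tree. This gives a linear functional which takes the value $Z_G$ on the generator of the $\D$-module and is holomorphic on the submodule occurring in the Bernstein--Sato equation. An explicit formal series then couples this functional with the $b$-functions of the $g_i$.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} proves a composition formula for twisted zeta functions. Section~\ref{sec:tree} computes $Z_G$ from the tree of roots. Section~\ref{sec:line} treats periods on a line, and Section~\ref{sec:functional} assembles them into the functional. The main theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:summary} describes what remains open.

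\section{Preliminaries and the composition formula}\label{sec:prelim}

\subsection{The reduced Bernstein--Sato polynomial}

Write $(f,\partial f)$ for the ideal generated by $f$ and its partial derivatives. The following description of $\tilde b_f$ is well known.

\begin{lemma}\label{lem:reduced}
One has $b(s)f^s\in\D[s](f,\partial f)f^s$ if and only if $\tilde b_f$ divides $b$.
\end{lemma}

\begin{proof}
Multiplying such a relation by $s+1$ shows that $b_f$ divides $(s+1)b$. Conversely, let $b_ff^s=Pf^{s+1}$, and write $P=(s+1)P'+\sum P_j\partial_j+\phi$ with $\phi\in\Oc$. Setting $s=-1$ gives $\phi=0$. Now divide by $s+1$.
\end{proof}

\subsection{Twisted zeta functions}

Put $\T=(\Q/\Z)^2$. For $\varphi\in\T^r$, let $Z_F(\varphi;s)$ be the sum of the terms of \eqref{eq:zeta} in which $N_j\cdot\varphi=0$ for all $j\in I$. Thus $Z_F(0;s)=Z^{\mathrm{top}}_{F,0}$. For $r=1$ we have $Z_f(\varphi;s)=Z^{(e)}_{f,0}$, where $e$ is the order of $\varphi$.

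This function does not depend on the resolution, nor on the normal crossing divisor chosen to contain the total transform. By weak factorization \cite{AKMW} it suffices to consider one blow-up. If $N_j\cdot\varphi=0$ for all components containing the centre, the calculation is the untwisted one. Otherwise the centre contributes zero. In that case the new divisor can contribute only if at least two of these components have $N_j\cdot\varphi\neq0$, and then the fibres of its contributing strata have Euler characteristic zero.

We will compute on toroidal modifications $\pi:(Y,D)\to X$ without self-intersections, where $\pi$ embeds $Y\setminus D$ in $(h\ne0)$. A stratum $S$ has a lattice $L_S$ and a cone $C_S$ of monomial valuations. The order vector $\ord F$ and the log discrepancy $\nu$ are linear on $C_S$. Call $S$ \emph{untwisted} if the character $\ord F\cdot\varphi:L_S\to\T$ is trivial. Then, for $s\ge0$,
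\begin{equation}\label{eq:toroidal}
Z_F(\varphi;s)=\sum_{S\text{ untwisted}}\chi\bigl(S\cap\pi^{-1}(0)\bigr)\int_{C_S}e^{-\nu-s\cdot\ord F},
\end{equation}
where the measure gives $L_S$ covolume one. To see this, subdivide into unimodular cones. The cones of full dimension in $C_S$ give the integral. The other interior cones give torus bundles, which contribute zero.

\subsection{The composition formula}

Let $G$ be any tuple on $W$. For $\psi\in\T^{d+1}$ put
\[
Z_G(\varphi,\psi;s,u)=Z_{(G,x_0,\ldots,x_d)}\bigl((\varphi,\psi);(s,u-\one)\bigr).
\]
The coordinate hyperplanes form a log canonical pair. Hence, for $u\in\R_{>0}^{d+1}$, each denominator of this function has the form $N\cdot s+c$ with $N\ge0$ and $c>0$.

Let $g_i$ be a nonzero nonunit germ on a smooth germ $X_i$. Put $X=\prod_{i=0}^dX_i$ and $F=G(g_0,\ldots,g_d)$.

\begin{proposition}\label{prop:composition}
One has the finite sum
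\begin{equation}\label{eq:composition}
Z_F(\varphi;s)=(-1)^{d+1}\sum_{\psi\in\T^{d+1}}\ \sum_{u^0\in\Q_{>0}^{d+1}}\Res_{u=u^0}\Bigl[Z_G(\varphi,\psi;s,u)\prod_{i=0}^dZ_{g_i}(\psi_i;-u_i)\Bigr],
\end{equation}
where the residue is taken in each $u_i$, with $s$ generic.
\end{proposition}

\begin{proof}
Let $X'$ be a product of log resolutions of the $g_i$, and let $W'$ be a log resolution of $kx_0\cdots x_d$. Each $g_i$ is locally a monomial on $X'$, so $X'\to W$ is log smooth with respect to the coordinate hyperplanes. The fine and saturated fibre product $Y=X'\times_WW'$ is therefore log smooth over $W'$ \cite{Kato}. It is a toroidal modification of $X$.

Let $S'\subset X'$ and $S''\subset W'$ be strata meeting the fibres over the origins, with lattices $L',L''$ and cones $C',C''$. The orders of $x_0,\ldots,x_d$ define maps $p',p''$ from these lattices to $\Z^{d+1}$. The first maps the interior of $C'$ onto the open orthant, and the second maps the interior of $C''$ into it. Let $L$ be the kernel of $p'-p'':L'\oplus L''\to\Z^{d+1}$, and let $q$ be the order of its finite cokernel. In toric charts, the fibre product of the tori has $q$ components, and saturation separates their closures. Thus the part of $Y$ over $S'\times S''$ is an unramified cover of degree $q$, with lattice $L$ and cone $L_\R\cap(C'\times C'')$.

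The lattice measure on $L_\R$ is $q\,\delta(p'\ell'-p''\ell'')\,d\ell'd\ell''$, where $\delta$ is the Dirac distribution. Together with the degree of the cover, this gives a factor $q^2$ in \eqref{eq:toroidal}. Since $\T$ is divisible, $\ord G\cdot\varphi$ is trivial on $L$ exactly when there is $\psi\in\T^{d+1}$ such that $S'$ is untwisted for $\psi$ and $S''$ is untwisted for $(\varphi,\psi)$. In that case there are exactly $q^2$ such $\psi$. The factor $q^2$ can thus be replaced by a sum over $\psi$.

Log canonical bundles are compatible with log smooth base change. So the log discrepancy on $Y$ is the log discrepancy over $X$ on $C'$, plus the log discrepancy on $C''$ over the pair formed by $W$ and its coordinate hyperplanes.

Now sum over $S'$ first, and push the resulting measure forward by $p'$. We obtain a density $\prod_i\rho_i(\tau_i)$ on the orthant, where $\rho_i$ has Laplace transform $Z_{g_i}(\psi_i;\cdot)$. By partial fractions,
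\[
\rho_i(\tau)=-\sum_{u_i^0>0}\Res_{u_i=u_i^0}Z_{g_i}(\psi_i;-u_i)e^{-u_i\tau}.
\]
Put $\tau=p''\ell''$, integrate over $C''$, and sum over $S''$. This gives \eqref{eq:composition}.
\end{proof}

\section{The tree of a quasi-ordinary tuple}\label{sec:tree}

The tree below is the Eggers--Wall tree before identification of conjugate roots. The toroidal model and the resulting formula are variants of those in \cite{GP,ACLM}. From now on $x=(x_1,\ldots,x_d)$ and $\bx=(x_0,\ldots,x_d)$. Vectors are compared coordinatewise.

\subsection{Roots and balls}

By the Abhyankar--Jung theorem \cite{Abhyankar}, the roots of a quasi-ordinary Weierstrass polynomial lie in $\C\{x^{1/N}\}$ for some $N$. The difference of two distinct roots is $x^{\lambda(\zeta,\zeta')}$ times a unit. Among the three exponents defined by three roots, two are equal and the third is at least as large. Hence the \emph{balls} $\{\zeta\}\cup\{\zeta':\lambda(\zeta,\zeta')\ge\lambda\}$ form a tree under inclusion.

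We call the singletons \emph{leaves} and the other balls \emph{vertices}. For a vertex $v$, let $\lambda_v$ be the least exponent of a difference of its elements. We add one more vertex $o$, with $\lambda_o=0$, above the largest ball, and we denote its edge by $e_o$. The parent of a ball $v$ is written $v^+$, and the mean of its elements is written $\bar\zeta_v$.

A vertex $v\ne o$ carries a projective line $P_v$ with coordinate $Y=(y-\bar\zeta_v)/x^{\lambda_v}$. The edges at $v$ correspond to distinct points of $P_v$. The upward edge gives $\infty$, and a child gives the value of $Y$ on its roots at $x=0$.

The group $\Z^d$ acts on the tree through $x^\lambda\mapsto e^{2\pi\sqrt{-1}\,\ell\cdot\lambda}x^\lambda$. The stabilizer $\Gamma_v$ fixes $\bar\zeta_v$. It acts on $P_v$ through a cyclic group of rotations, whose order we denote by $n_v$, with kernel $\Gamma_v^0=\{\ell\in\Gamma_v:\ell\cdot\lambda_v\in\Z\}$. The basis vector $\be_i$ changes each root by a multiple of a positive power of $x_i$. Therefore
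\begin{equation}\label{eq:stabilizer}
\lambda_{v^+,i}=0\quad\Longrightarrow\quad\be_i\in\Gamma_v.
\end{equation}

\begin{lemma}\label{lem:adapted}
Every quasi-ordinary tuple has adapted coordinates.
\end{lemma}

\begin{proof}
We may assume that $k$ has a root. Choose a minimal $\Z^d$-stable ball $v$, so that $\bar\zeta_v\in\C\{x\}$. If $v$ is a leaf, then $\bar\zeta_v$ is a root. Otherwise no child of $v$ is stable, so none lies at $Y=0$, and $\bar\zeta_v$ differs from every root by a monomial times a unit. In both cases replace $y$ by $y-\bar\zeta_v$.
\end{proof}

\subsection{Exponents}

Fix adapted coordinates and use the tree of roots of $yk$, so that $0$ is a root. Multiplying entries by units changes neither zeta functions nor Bernstein--Sato ideals. We may therefore assume that
\[
\Omega:=G^s\bx^{u-\one}=x^{a_o-\one}\prod_\zeta(y-\zeta)^{\gamma_\zeta},\qquad a_{o,i}=u_i+s\cdot\ord_{x_i}G.
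\]
Here $\gamma_\zeta=m_\zeta\cdot s$ for $\zeta\ne0$ and $\gamma_0=m_0\cdot s+u_0-1$, where $m_\zeta\in\Z_{\ge0}^r$ is the vector of multiplicities of $\zeta$. Only $m_0$ can be zero.

For the edge $e$ above a ball $v$, put $\alpha_e=1+\sum_{\zeta\in v}\gamma_\zeta$. The \emph{outward exponent} $\alpha_{v,e}$ of an edge at a vertex $v$ is $\alpha_e$ if $e$ goes down from $v$, and $-\alpha_e$ if it goes up. In the coordinate $Y$ at $v\ne o$,
\[
\Omega\,dy=x^{a_v-\one}(\theta_v+\text{terms of higher order in }x).
\]
Here $\theta_v$ is a multivalued form on $P_v$ which has order $\alpha_{v,e}-1$ at the point of $e$ and has no other zeros or poles. From the definitions,
\begin{equation}\label{eq:balance}
\sum_{e\text{ at }v}(1-\alpha_{v,e})=2\quad(v\ne o),\qquad a_w=a_v+\alpha_{v,e}\,|\lambda_w-\lambda_v|\quad(e\text{ joins }v,w).
\end{equation}

Let $\bar P_v=P_v/\Gamma_v$. Its \emph{punctures} are the images of the points of the edges, together with the image of $Y=0$ if $n_v>1$. There are at least three punctures. The form $\theta_v$ is the pullback of a multivalued form on $\bar P_v$, whose order at a puncture $p$ we write as $\bar\alpha_p-1$. Thus $\bar\alpha_p=\alpha_{v,e}/n_v$ at $0$ and $\infty$, and $\bar\alpha_p=\alpha_{v,e}$ elsewhere. If no edge lies at the puncture $0$, then $\bar\alpha_p=1/n_v$.

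\subsection{The zeta function}

We attach the lattice $\Gamma_v\times\Z$ to the edge above $v$. Its coordinates are $\ell=\ord x$ and $\ell_0=\ord(y-\bar\zeta_v)$. We attach the lattice $\Gamma_v^0$ to a vertex $v\ne o$, and embed it in the adjacent edge lattices by $\ell_0=\ell\cdot\lambda_v$. A puncture that carries no edge is treated as the edge to an additional leaf $\bar\zeta_v$ of multiplicity zero. These additional leaves are used only in this subsection.

A vertex, edge or puncture is \emph{untwisted} if the character $\ord G\cdot\varphi+\ord\bx\cdot\psi$ is trivial on its lattice. We call $o$ untwisted if $e_o$ is. Put $c_o=1/\alpha_{e_o}$. For $v\ne o$, put
\[
c_v=\frac1{[\Z^d:\Gamma_v^0]}\Bigl(2-\#\{\text{punctures of }\bar P_v\}+\sum_{p\text{ untwisted}}\frac1{\bar\alpha_p}\Bigr).
\]

\begin{proposition}\label{prop:tree}
One has
\begin{equation}\label{eq:tree}
Z_G(\varphi,\psi;s,u)=\sum_v\frac{c_v}{a_{v,1}\cdots a_{v,d}},
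\end{equation}
where $v$ runs over the orbits of untwisted vertices. An untwisted edge joining two vertices contributes opposite multiples of $1/\alpha_e$ to their coefficients. At an untwisted vertex $v\neq o$, the number of twisted punctures is not one.
\end{proposition}

\begin{proof}
Work over the base with coordinates $x^{1/N}$. Going down the tree, blow up $(z,x^{\lambda_v-\lambda_{v^+}})$ for each vertex $v\ne o$, where $z=(y-\bar\zeta_v)/x^{\lambda_{v^+}}$. The fibre over the origin becomes the union of the lines $P_v$. The local equation at the edge above $v$ is $zz'=x^{\lambda_v-\lambda_{v^+}}$, and the leaves become disjoint sections. The stabilizers act diagonally in these charts, and they fix $Y$ away from the punctures. The quotient by $\Z^d$ is thus a toroidal modification of $W$, with the lattices described above.

Over the origin there is one punctured line for each orbit of vertices $v\ne o$, with cone $\ell\ge0$. There is also one point for each orbit of edges. The cone of the edge $e$ above $v$ is given by $\ell\ge0$ and $\ell\cdot\lambda_{v^+}\le\ell_0\le\ell\cdot\lambda_v$, with no upper bound if $v$ is a leaf. The integrand of \eqref{eq:toroidal} on this cone is $\exp(-\ell\cdot a_{v^+}-\alpha_e(\ell_0-\ell\cdot\lambda_{v^+}))$. Its integral is
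\[
\frac1{[\Z^d:\Gamma_v]\,\alpha_e}\Bigl(\frac1{\prod_ia_{v^+,i}}-\frac1{\prod_ia_{v,i}}\Bigr),
\]
where the second term is absent for a leaf. Collecting terms by vertices gives the first two assertions.

The pair $(\varphi,\psi)$ defines a $\T$-valued character of the fundamental group of the complement of the boundary. At an untwisted vertex it is trivial on the normal torus, so it descends to the punctured line. Its values on the loops around the punctures add up to zero, and they are nonzero exactly at the twisted punctures. This proves the last assertion.
\end{proof}

\section{Regularized periods on a line}\label{sec:line}

Let $p_1,\ldots,p_n\in\mathbb P^1$ be distinct, with $n\ge3$. Let $R_0$ be the ring of holomorphic germs, at a real point $\alpha^0$, on the affine space $\sum_j(1-\alpha_j)=2$. Put $\tau_j=\alpha_j-\alpha_j^0$. Let $\theta$ be a multivalued form with divisor $\sum(\alpha_j-1)p_j$.

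Choose paths from the $p_j$ to a base point that meet only there. Let $\beta$ be the product of $\theta$ and a rational function with poles among the $p_j$. We define $I_j(\beta)$ to be the integral of $\beta$ along the $j$th path, regularized at $p_j$ by termwise integration of the local expansion. It has the following properties.
\begin{itemize}
\item If $\alpha_j^0\notin\Z$, then $I_j(\beta)\in R_0$.
\item If $\alpha_j^0\in\Z$, then $\tau_jI_j(\beta)\in R_0$, and its restriction to $\tau_j=0$ is $\Res_{p_j}\beta$.
\item $I_j(d\phi)$ is the value of $\phi$ at the base point. Hence $\sum m_jI_j$ vanishes on exact forms if $\sum m_j=0$.
\end{itemize}

\begin{lemma}\label{lem:line}
Let $U\subseteq\{1,\ldots,n\}$ with $|U|\ne n-1$, and put $c=2-n+\sum_{j\in U}1/\alpha_j$. Call $j$ \emph{closed} if $\alpha_j^0\in\Z_{<0}$, or if $\alpha_j^0=1$ and $j\in U$. Then there are $m_j\in R_0$ such that
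\[
\sum_jm_j=0,\qquad m_j\in\tau_jR_0\ \text{ for closed }j,\qquad\sum_jm_jI_j(\theta)=c.
\]
Moreover, $m_j\in\tau_jR_0$ if $\alpha_j^0=0$ and $j\notin U$.
\end{lemma}

\begin{proof}
Write $I_j$ for $I_j(\theta)$. It is holomorphic unless $\alpha_j^0\in\Z_{\le0}$, and $\alpha_jI_j$ is a unit if $\alpha_j^0=0$. The last assertion therefore follows from the others by comparing poles along $\alpha_j=0$.

Let $\mathcal P$ be the $R_0$-module of sums $\sum m_jI_j$ subject to the first two conditions. We must show that $c\in\mathcal P$. Put $E=\{j\in U:\alpha_j^0=1\}$ and $n'=n-|E|$. Then $n'\ge1$ and $\sum_{j\notin E}\alpha_j^0=n'-2$.

\emph{Suppose that $n'\ge3$.} Choose $q\notin E$ with $\alpha_q^0>0$. Then $q$ is not closed. If $\alpha_j^0=0$, then $I_j-I_q$ is a unit divided by $\alpha_j$. So if such indices exist, $\mathcal P$ contains $1$ and all the corresponding $1/\alpha_j$, and hence contains $c$.

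If there is no such index, then $c\in R_0$. It suffices to find a unit among the holomorphic germs $I_j-I_q$ ($j$ not closed) and $\tau_j(I_j-I_q)$ ($\alpha_j^0\in\Z_{<0}$). Suppose that they all vanish at $\alpha^0$. At $\alpha^0$, let $\phi$ be the primitive of $\theta$ that vanishes at $p_q$. Near each $p_j$ with $j\notin E$, it is $z^{\alpha_j^0}$ times a unit, where $z$ is a local coordinate. Near the other $p_j$ it is holomorphic. Thus $\phi$ has the same monodromy as $\theta$. Then $\phi/\theta$ is a nonzero holomorphic vector field on $\mathbb P^1$ with at least three zeros, which is impossible.

\emph{Suppose that $n'=2$.} Let $1,2$ be the indices outside $E$, with $\alpha_1^0=-\alpha_2^0\ge0$. The index $1$ is not closed, and either both indices lie in $U$ or neither does. Let $\mathfrak t$ be the prime ideal $(\tau_j:j\in E)$, which contains $\alpha_1+\alpha_2$. Modulo $\mathfrak t$, the form $\theta$ is a unit multiple of $Y^{\alpha_1-1}dY$, for a coordinate $Y$ with divisor $p_1-p_2$. Hence $\alpha_1(I_j-I_1)$ is a unit for $j\in E$, and so $\mathfrak t\subseteq\mathcal P$.

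We have $c\in\mathfrak t$ unless $\alpha_1^0=0$ and $1,2\in U$. In that case put $m_l=(\alpha_lI_l)^{-1}$ for $l=1,2$. Modulo $\mathfrak t$ we have $I_1=I_2$, so $m_1+m_2\in\mathfrak t$. Choose $m_j\in\tau_jR_0$ for $j\in E$ so that $\sum m_j=0$. Then $\sum m_jI_j-c\in\mathfrak t$, and hence $c\in\mathcal P$.

\emph{Suppose that $n'=1$.} Then all indices lie in $U$, and the $\tau_j$ with $j\in E$ are coordinates for $R_0$. The germ $c$ vanishes on each coordinate axis, so it lies in the ideal generated by the $\tau_i\tau_j$ with $i\ne j$ in $E$. At $\alpha^0$ we have $\theta=dY$ for an affine coordinate $Y$. So $I_i-I_j$ is a unit, and $\tau_i\tau_j\in\mathcal P$.
\end{proof}

\section{The period functional}\label{sec:functional}

\subsection{Statement}

Fix $\sigma\in\R_{<0}^r$, $u^0\in\R_{>0}^{d+1}$ and characters $\varphi,\psi$. Put
\[
s=\sigma+t\one,\qquad u=u^0+\epsilon,\qquad R=\C\{t,\epsilon_0,\ldots,\epsilon_d\}.
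\]
A superscript $0$ denotes the value at $t=\epsilon=0$. Let $R_*$ be the localization of $R$ at the prime ideal $(\epsilon_0,\ldots,\epsilon_d)$. Call an index $i\in\{0,\ldots,d\}$ \emph{neutral} if $u_i^0=1$ and $\psi_i=0$, and put $k_*=k\prod_{i\text{ neutral}}x_i$. In this section $\Oc$, $\mathfrak m$ and $\D$ refer to the origin of $W$. Let
\[
\mathcal M=\bigl(\Oc[(kx_0\cdots x_d)^{-1}]\otimes_\C R\bigr)\,\Omega.
\]

\begin{theorem}\label{thm:functional}
There is an $R$-linear map $\Lambda$ from $\mathcal M$ to the fraction field of $R$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $M$, it vanishes on $\mathfrak m^K(kx_0\cdots x_d)^{-M}\Omega$ when $K$ is large.
\item $\Lambda(\Omega)=Z_G(\varphi,\psi;s,u)$ and $\Lambda(\mathfrak m\,\Omega)=0$.
\item $\Lambda(\D\,k\,\Omega)\subseteq R$.
\item $\Lambda(\D\,k_*^{-M}\Omega)\subseteq R_*$ for every $M$.
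\item If $r=1$, $\sigma=-1$ and $\varphi\ne0$, then $\Lambda(\D\,x_i(\partial_iG)\Omega)\subseteq R$ for every $i$, and $\Lambda(\D\,(\partial_iG)\Omega)\subseteq R$ for neutral $i$.
\end{enumerate}
\end{theorem}

In the quotient of the tree by $\Z^d$, join the untwisted vertices along the untwisted edges with $\alpha_e^0=0$. We call the connected components \emph{clusters}. It suffices to construct $\Lambda$ for one cluster, with $Z_G$ in (b) replaced by the corresponding part of \eqref{eq:tree}, and then to add the results.

Lift the cluster to a subtree $\Cc$ that maps bijectively onto it. By \eqref{eq:balance}, $a_v^0$ has a constant value $a^*$ on $\Cc$. Put $J=\{i\ge1:a_i^*=0\}$.

\subsection{Integration at a vertex}

Call an edge \emph{resonant} if $\alpha_e^0\in\Z$, and put $\tau_e=\alpha_e-\alpha_e^0$. This is a nonzero linear form. For a vertex $v$ joined to $\Cc$ by resonant edges, put $\tilde a_v=a_v-a_v^0+a^*$. The vectors $\tilde a_v$ at the two ends of a resonant edge agree modulo $\tau_e$.

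For $\eta\in\mathcal M$, expand in $x$ with $Y$ fixed, or with $y$ fixed if $v=o$:
\begin{equation}\label{eq:expansion}
\eta\,dy=\sum_{\nu\in\frac1N\Z^d}x^{\tilde a_v+\nu-\one}\,\eta_{v,\nu}.
\end{equation}
Let $A_{v,i}(\eta)$ be the least value of $a_i^*+\nu_i$ among the nonzero terms. Thus $A_{v,i}(\phi\Omega)$ is $a_{v,i}^0$ plus the order in $x_i$ of the expansion of $\phi$.

For $v\ne o$, each $\eta_{v,\nu}$ is a rational multiple of $\theta_v$. We will integrate only the coefficients with $\nu\in\Z^d$. If $v\in\Cc$, then $\tilde a_v=a_v$, and for these $\nu$ the function $\eta_{v,\nu}/\theta_v$ is $\Gamma_v$-invariant. So these coefficients descend to $\bar P_v$.

An \emph{integration} at $v\ne o$ is a functional $\Pi_v=\sum m_jI_j$ with $m_j\in R$ and $\sum m_j=0$. It is taken on $\bar P_v$ if $v\in\Cc$, and on $P_v$ otherwise. An integration at $o$ sends a form to $m/\delta$ times its coefficient of $y^{\delta-1}dy$. Here $m\in R$, and $\delta$ is either $\alpha_{e_o}$ or, if $e_o$ is resonant, $\tau_{e_o}$.

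Differentiating $\eta\,dy$ in $x_i$ with $y$ fixed or with $Y$ fixed gives forms that differ by an exact form. Hence
\begin{equation}\label{eq:derivative}
\Pi_v\bigl((\partial_i\eta)_{v,\nu}\bigr)=(\tilde a_{v,i}+\nu_i)\,\Pi_v(\eta_{v,\nu+\be_i})\qquad(1\le i\le d).
\end{equation}
Moreover, $\Pi_v((\partial_y\eta)_{v,\nu})$ is zero for $v\ne o$, and it lies in $R$ for $v=o$.

A term of $\Pi_v(\eta_{v,\nu})$ can have a pole only if it belongs to a resonant edge $e$, and then it lies in $\tau_e^{-1}R$. To describe this pole, fix a small $x$ and take a circle in the $y$-plane that separates the roots below $e$ from the others. On $\tau_e=0$ the form $\eta\,dy$ is single-valued along this circle. Let $\rho_{e,\nu}(\eta)\in R/(\tau_e)$ be the coefficient of $x^{\tilde a_v+\nu-\one}$ in its integral. By Cauchy's theorem the circle may be moved to the chart at either end of $e$, where \eqref{eq:expansion} can be integrated termwise. Therefore, at either end, the term of $e$ has the form
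\begin{equation}\label{eq:neck}
\frac{\kappa_{v,e}\,\rho_{e,\nu}(\eta)}{\tau_e}\pmod R,
\end{equation}
where $\kappa_{v,e}\in R/(\tau_e)$ does not depend on $\eta$ or $\nu$. It is a unit multiple of $m_j$ if the exponent of the puncture is an integer at $t=\epsilon=0$, and it is zero otherwise. At $o$ it is a unit multiple of $m$ if $\delta^0=0$, and it is zero otherwise.

A family of integrations is \emph{balanced} if $\kappa_{v,e}+\kappa_{w,e}=0$ for every resonant edge joining two vertices $v,w$. It \emph{ends} at a leaf if $\kappa_{v,e}\ne0$ for the edge of that leaf.

\subsection{Construction of a balanced family}

For $v\in\Cc\setminus\{o\}$, apply Lemma~\ref{lem:line} on $\bar P_v$, with $U$ the set of untwisted punctures. Proposition~\ref{prop:tree} gives $|U|\ne n-1$. After substituting the actual exponents and dividing by the lattice index, we obtain $\Pi_v$ with $\Pi_v(\theta_v)=c_v$. If $o\in\Cc$, take $m=1$ and $\delta=\alpha_{e_o}$.

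These integrations are balanced along the edges of $\Cc$. Indeed, for such an edge $\rho_{e,0}(\Omega)$ is a unit, and the poles of the two coefficients $c_v$ cancel by Proposition~\ref{prop:tree}. By Lemma~\ref{lem:line}, any other edge with $\kappa_{v,e}\neq0$ is of one of two kinds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item an untwisted edge to a leaf, with $\alpha_e^0=0$;
\item an \emph{exit}, that is, an edge representing a puncture with $\bar\alpha_p^0\in\Z_{>0}$ which is not an untwisted puncture with $\bar\alpha_p^0=1$.
\end{enumerate}

We continue each exit along a path in the tree. When the path reaches a vertex $w\ne o$ through an edge $e$, we choose another edge $e'$ at $w$ and put $\Pi_w=m(I_e-I_{e'})$, with $m$ chosen to balance $e$. We require either that $e'$ is nonresonant, in which case the path stops, or that $\alpha^0_{w,e'}\in\Z_{>0}$, in which case it continues along $e'$. A path reaching a leaf stops there. A path reaching $o$ is balanced by an integration with $\delta=\tau_{e_o}$. Paths from different exits have no common vertex outside $\Cc$. By \eqref{eq:balance}, every vertex $w\notin\Cc$ on a path satisfies
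\begin{equation}\label{eq:increase}
a_w^0\ge a^*,\qquad a_w^0\ne a^*.
\end{equation}

To obtain (d) and (e), the paths must avoid two kinds of edges, which we call \emph{bad}:
\begin{itemize}
\item the edge to the leaf $0$, if the index $0$ is neutral and $y\nmid k$;
\item the upward edge at a vertex $w$, if its outward exponent at $t=\epsilon=0$ is a positive integer and $\lambda_{w^+,i}=0<\lambda_{w,i}$ for some neutral $i\in J$.
\end{itemize}

\begin{lemma}\label{lem:paths}
No exit is bad, and the paths can be chosen without bad edges.
\end{lemma}

\begin{proof}
All exponents in this proof are evaluated at $t=\epsilon=0$. Let $w$ lie in $\Cc$ or on a path, and suppose that its upward edge is bad for the index $i$, with outward exponent $\beta$. By \eqref{eq:stabilizer}, $\lambda_{w,i}$ is a positive multiple of $1/n_w$. Thus
\[
0\le a^0_{w,i}=a^0_{o,i}-\beta\lambda_{w,i}\le1-\beta/n_w.
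\]
It follows that
\begin{equation}\label{eq:beta}
\beta\le n_w,\ \text{ with equality only if }\lambda_{w,i}=1/n_w,\ x_i\nmid k\text{ and }a_{w,i}^0=0.
\end{equation}

If this edge were an exit, then $n_w$ would divide $\beta$. Equality would hold in \eqref{eq:beta}, so $\bar\alpha_p^0=1$. The edge lattice would be generated by the vertex lattice and $(\be_i,0)$, on which the character is $\psi_i=0$. The puncture would thus be untwisted, a contradiction. Similarly, the bad edge to the leaf $0$ has $\bar\alpha^0_p=1/n_w$. If $n_w=1$, its lattice is generated by the vertex lattice and $(0,1)$, on which the character is $\psi_0=0$. So no exit is bad.

Suppose now that a path reaches $w\ne o$ and can neither stop nor continue. Then every other edge at $w$ is bad or has outward exponent in $\Z_{\le0}$. Consider the sum $\sum_e(1-\alpha_{w,e})=2$, which has at least three terms. The edge of arrival contributes at least $2$. A bad edge to the leaf $0$ contributes $0$, and a bad upward edge contributes at least $1-n_w$. Each remaining edge contributes at least $1$. Hence the path arrives from a child $v$, and the upward edge at $w$ is bad, say for the index $i$.

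Assume that $n_w\ge2$. Then the children of $w$ include an orbit of size $n_w$, which does not contain the leaf $0$. Whether or not $v$ lies in this orbit, the children contribute at least $n_w+2$. The sum is then at least $3$, which is impossible.

So $n_w=1$. The only remaining possibility is that $w$ has exactly three edges: the two bad ones, and the edge to $v$, whose outward exponent at $v$ is $1$. The ball $v$ does not contain $0$. Since $\sigma<0$, every child of $v$ contributes positively to the sum in \eqref{eq:balance} at $v$, while the upward edge contributes $0$. Thus no child contributes $2$ or more, and the path cannot have reached $v$ from below. Hence $v\in\Cc$, and its upward edge is an exit. This forces $n_v=1$ and $\bar\alpha_p^0=1$.

By \eqref{eq:beta} we have $\lambda_{w,i}=1$, $x_i\nmid k$ and $a_{w,i}^0=0=a_{v,i}^0$. So $\lambda_{v,i}=1$. Since $n_w=n_v=1$, the vector $\be_i$ lies in $\Gamma_v^0$. The value of the character on this element of the vertex lattice is
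\[
\psi_i+\psi_0+\sum_{\zeta\in v}m_\zeta\cdot\varphi=\sum_{\zeta\in v}m_\zeta\cdot\varphi .
\]
This value is zero because $v$ is untwisted. It is also the value on the generator $(0,1)$ of the edge lattice modulo the vertex lattice. So the puncture is untwisted and is not an exit. This contradiction completes the proof.
\end{proof}

Choose the paths as in Lemma~\ref{lem:paths}, and let $V$ be the set of vertices of $\Cc$ and of the paths. The family $(\Pi_v)_{v\in V}$ is balanced, and it ends only at leaves with $\alpha_e^0\in\Z_{\ge0}$. Define
\begin{equation}\label{eq:Lambda}
\Lambda(\eta)=\sum_{v\in V}\frac{\Pi_v(\eta_{v,0})}{\tilde a_{v,1}\cdots\tilde a_{v,d}}.
\end{equation}

\subsection{Regularity}

\begin{lemma}\label{lem:regular}
The poles of $\Lambda(\eta)$ lie on the hyperplanes $\tilde a_{v,i}=0$ with $i\in J$, and on the hyperplanes $\tau_e=0$ of the leaves at which the family ends. Moreover, $\Lambda(\D\eta)\subseteq R$ provided that
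\begin{enumerate}[label=\textup{(\roman*)}]
\item $A_{v,i}(\eta)>0$ for all $v\in V$ and $i\in J$;
\item at every leaf $\zeta$ where the family ends, $\eta$ is a holomorphic multiple of $(y-\zeta)^{\tau_e}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be a rational function and let $e$ be a resonant edge joining $v$ and $w$. Then $p(\tilde a_v)-p(\tilde a_w)$ is divisible by $\tau_e$ once the denominators of $p(\tilde a_v)$ and $p(\tilde a_w)$ are inverted. By \eqref{eq:neck} and balancedness, the factor $1/\tau_e$ therefore cancels in $\sum_vp(\tilde a_v)\Pi_v(\eta_{v,\nu})$. This proves the first assertion.

Conditions (i) and (ii) are preserved under multiplication by $\Oc$. So it suffices to consider $\partial_x^\mu\partial_y^j\eta$. By \eqref{eq:derivative},
\begin{equation}\label{eq:Lambda-derivative}
\Lambda(\partial_x^\mu\partial_y^j\eta)=\sum_{v\in V}\Pi_v\bigl((\partial_y^j\eta)_{v,\mu}\bigr)\prod_{i=1}^d\frac{\tilde a_{v,i}(\tilde a_{v,i}+1)\cdots(\tilde a_{v,i}+\mu_i-1)}{\tilde a_{v,i}}.
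\end{equation}
If $j\ge1$, only $v=o$ contributes, and $\partial_y$ does not lower $A_{o,i}$. Hence, if $\mu_i=0$ for some $i\in J$, all terms vanish by (i). Otherwise the product is $p(\tilde a_v)$ for a rational function $p$ that is regular at $a^*$. For $j\ge1$ the sum then lies in $R$. For $j=0$ the poles of the edges between vertices cancel as above. The poles at the leaves vanish because $\rho_{e,\mu}(\eta)=0$ by (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functional}]
(a) At a vertex $v\ne o$, the expansion of each element of $\mathfrak m$ has positive degree in $x$. At $o$, a fixed monomial in $x$ occurs in $(kx_0\cdots x_d)^{-M}\Omega$ with a bounded pole in $y$. In both cases the coefficient used in \eqref{eq:Lambda} vanishes for large $K$.

(b) By \eqref{eq:increase}, the vertices outside $\Cc$ contribute nothing on $\Oc\Omega$. A vertex $v\in\Cc$ contributes $\phi(0)c_v/\prod_ia_{v,i}$ to $\Lambda(\phi\Omega)$.

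(c) We apply Lemma~\ref{lem:regular} to $k\Omega$. Let $v\in V$ and $i\in J$, so that $a^0_{v,i}\ge0$. Every vertex other than $o$ contains a root of $k$. Hence $k$ has positive order in $x_i$ at $v$, unless
\begin{equation}\label{eq:outside}
\lambda_{v,i}=0\quad\text{and}\quad x_i\nmid k.
\end{equation}
In that case $a_{v,i}^0=u_i^0>0$. This gives (i). A leaf at which the family ends has $\alpha_e^0\ge0$. Either it is a root of $k$, or it is the leaf $0$ and $\alpha_e^0=u_0^0>0$. This gives (ii).

(d) A linear form that involves $t$ is a unit in $R_*$. The nonunit denominators in \eqref{eq:Lambda-derivative} are therefore of two kinds. The first is $\tilde a_{v,i}$, with $i\in J$ and \eqref{eq:outside}. The second is $\tau_e$ for the leaf $0$, when $y\nmid k$ and the family ends there. Let $\eta\in\Oc k_*^{-M}\Omega$.

In the first case $a^0_{w,i}=u_i^0>0$ whenever $\lambda_{w,i}=0$. So all vertices of $\Cc$ have $\lambda_{w,i}>0$, and the path to $v$ crosses an upward edge with $\lambda_{w^+,i}=0<\lambda_{w,i}$. This edge is not bad, so $i$ is not neutral. Hence $k_*$ has order zero in $x_i$ at $v$, and $A_{v,i}(\eta)>0$. The term of $v$ in \eqref{eq:Lambda-derivative} thus vanishes if $\mu_i=0$, and its denominator $\tilde a_{v,i}$ cancels if $\mu_i\ge1$.

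In the second case the index $0$ is not neutral, again by Lemma~\ref{lem:paths}. So $y\nmid k_*$ and $\rho_{e,\mu}(\eta)=0$.

(e) We first record two consequences of $\sigma=-1$ and $\varphi\ne0$.

First, the family can end only at the leaf $0$, and only if the index $0$ is not neutral. Indeed, at any other leaf $\zeta$, or at $\zeta=0$ when $0$ is neutral, we have $\alpha_e^0=1-m_\zeta$. This is negative if $m_\zeta\ge2$. If $m_\zeta=1$ the edge is twisted, and if $m_\zeta=0$ it is bad. So every pole listed in Lemma~\ref{lem:regular} involves some $\epsilon_i$, and $\Lambda$ has no pole along $t=0$.

Second, if $i\in J$ is neutral, then $\lambda_{v,i}>0$ for all $v\in V$. Suppose that $v\in\Cc$ and $\lambda_{v,i}=0$. Then $0=a^0_{v,i}=1-\ord_{x_i}G$, so the character takes the value $\varphi\ne0$ on $\be_i$. This is impossible since $v$ is untwisted. The claim extends to the paths because they contain no bad edge.

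Put $\Omega_1=G\Omega=G^t\bx^{u-\one}$. For $v\in V$ and $j\in J$, let $\lambda'\in[0,\lambda_{v,j}]$ be the order of $y$ in $x_j$ at $v$. Then
\[
A_{v,j}(\Omega_1)=u_j^0+(\lambda_{v,j}-\lambda')+u_0^0\lambda'.
\]
Let $i$ be neutral. Dividing $\Omega_1$ by $x_i$ removes the first summand if $i=j$, removes the last if $i=0$, and has no effect otherwise. By the second consequence, the result remains positive. By the first, $x_i^{-1}\Omega_1$ also satisfies condition (ii) of Lemma~\ref{lem:regular}. Hence $\Lambda(\D x_i^{-1}\Omega_1)\subseteq R$.

For every $i$ we have
\[
t\,(\partial_iG)\,\Omega=\partial_i\Omega_1-(u_i-1)x_i^{-1}\Omega_1.
\]
Together with (c), this shows that the values in (e) lie in $t^{-1}R$. They have no pole along $t=0$, so they lie in $R$.
\end{proof}

\section{Strong monodromy for compositions}\label{sec:proof}

Let $G$ be quasi-ordinary in adapted coordinates. Let $g_i$, $X=\prod X_i$ and $F=G(g_0,\ldots,g_d)$ be as in Proposition~\ref{prop:composition}.

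\subsection{Substitution in the functional equation}

\begin{theorem}\label{thm:transfer}
Fix $\varphi$, $\psi$ and $u^0\in\R_{>0}^{d+1}$. Let $\mu_i$ be the multiplicity of $-u_i^0$ as a root of $b_{g_i}$ if $i$ is neutral, and as a root of $\tilde b_{g_i}$ otherwise. If $0\le l_i<\mu_i$ for all $i$, then
\[
b(s)\,(\partial_u^lZ_G)(\varphi,\psi;s,u^0)\in\C[s]\qquad\text{for every }b\in B_{F,0}.
\]
If $r=1$ and $\varphi\ne0$, the same holds for $b=\tilde b_F$.
\end{theorem}

Theorem~\ref{Dthm} is the case $\varphi=0$, $\psi=0$, $l=0$.

\begin{proof}
Every possible polar hyperplane has the form $N\cdot s+c=0$ with $0\ne N\ge0$ and $c>0$. It is transverse to $\one$, and its points in $\R^r_{<0}$ are Zariski dense in it. So it suffices to prove regularity at $t=0$ on each line $s=\sigma+t\one$ with $\sigma\in\R_{<0}^r$. Let $\Lambda$ be the functional of Theorem~\ref{thm:functional}.

\emph{The coefficient module.} Put $\mathfrak a_i=(g_i)$ if $i$ is neutral, and $\mathfrak a_i=(g_i,\partial g_i)$ otherwise. Let $\Ec_i$ be the localization at $u_i=u_i^0$ of
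\[
\Oc_{X_i,0}[g_i^{-1},u_i]\,g_i^{-u_i}\big/\D_{X_i,0}[u_i]\,\mathfrak a_i\,g_i^{-u_i}.
\]
By the functional equation, each element of $\Ec_i$ is killed by a power of $\epsilon_i$. The annihilator of $[g_i^{-u_i}]$ in $\C[\epsilon_i]$ is $(\epsilon_i^{\mu_i})$, by the definition of $b_{g_i}$ or by Lemma~\ref{lem:reduced}.

Let $\Ec$ be the external product of the $\Ec_i$, which is a $\D_{X,0}[\epsilon]$-module. For $\nu\in\Z_{\ge0}^{d+1}$ put $\xi_\nu=\boxtimes_i[g_i^{-u_i-\nu_i}]$. External products are exact, so an external product of nonzero elements is nonzero. Hence $\epsilon^{\mu-\one}\xi_0\ne0$. Since $\epsilon^{\mu-\one}$ generates the socle of $\C[\epsilon]/(\epsilon_0^{\mu_0},\ldots,\epsilon_d^{\mu_d})$, the elements $\epsilon^l\xi_0$ with $0\le l_i<\mu_i$ are linearly independent.

\emph{A formal solution.} Consider the formal series
\[
\Xi=\sum_{\nu\ge0}\xi_\nu\otimes\bx^\nu\Omega,
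\]
with tensor products over $\C[\epsilon]$. For an operator $Q$ in $\mathcal A=\D_{X\times W,0}[k^{-1},t]$, define
\[
S(Q)=(1\otimes\Lambda)(Q\,\Xi)\in\Ec\otimes_\C\C(\!(t)\!),
\]
where the holomorphic coefficients of $Q$ are expanded in Taylor series in $\bx$. By (a), only finitely many terms are nonzero. By (d), all values of $\Lambda$ that occur lie in $R_*\subset\C(\!(t)\!)[\![\epsilon]\!]$, and this ring acts on $\Ec\otimes\C(\!(t)\!)$. So $S$ is well defined.

Let $\mathcal I\subset\mathcal A$ be the left ideal generated by
\[
x_i-g_i\qquad\text{and}\qquad\partial_z+(\partial_zg_i)\nabla_i,\quad\text{where }\nabla_i=\partial_i-\partial_i(\log G^s).
\]
Here $0\le i\le d$, and $z$ runs over the coordinates of $X_i$. We claim that $S(\mathcal I)=0$.

We have $g_i\xi_\nu=\xi_{\nu-\be_i}$ if $\nu_i\ge1$, and $g_i\xi_\nu=0$ if $\nu_i=0$. Thus $(x_i-g_i)\Xi=0$. Next,
\[
\partial_z\xi_\nu=-(u_i+\nu_i)(\partial_zg_i)\xi_{\nu+\be_i},\qquad\nabla_i(\bx^\nu\Omega)=(u_i+\nu_i-1)\bx^{\nu-\be_i}\Omega.
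\]
After cancellation, the second generator therefore sends $\Xi$ to
\[
\sum_{\nu_i=0}(\partial_zg_i)\xi_\nu\otimes\nabla_i(\bx^\nu\Omega).
\]
If $i$ is not neutral, then $(\partial_zg_i)\xi_\nu=0$ for these $\nu$. If $i$ is neutral, then (d) applies to $\bx^{\nu-\be_i}\Omega$ itself. We may thus move the factor $u_i-1$ across the tensor product. It kills $(\partial_zg_i)\xi_\nu$, because $(u_i-1)(\partial_zg_i)g_i^{-u_i}=-\partial_z(g_i^{1-u_i})$. This proves the claim.

\emph{The functional equation.} Let $bF^s=PhF^s$ on the chosen line. Let $\widetilde P\in\D_{X\times W,0}[t]$ be obtained from $P$ by replacing each $\partial_z$ with $\widetilde\partial_z=\partial_z+(\partial_zg_i)\partial_i$. For a function $\phi\in\Oc_{X\times W,0}[k^{-1},t]$ we have
\[
\widetilde\partial_z\,\phi\equiv G^{-s}\,\widetilde\partial_z(\phi\,G^s)\pmod{\mathcal I}.
\]
Also, $\mathcal I$ contains every function vanishing on the graph of $(g_0,\ldots,g_d)$, and $\widetilde\partial_z$ restricts to $\partial_z$ on this graph. Hence $b\equiv\widetilde Pk$ modulo $\mathcal I$. By (b) and (c),
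\begin{equation}\label{eq:conclusion}
b(s)\,Z_G(\varphi,\psi;s,u)\,\xi_0=S(b)=S(\widetilde Pk)\in\Ec\otimes\C[\![t]\!].
\end{equation}
The linear independence of the $\epsilon^l\xi_0$ gives the first assertion.

Now let $r=1$, $\varphi\ne0$ and $b=\tilde b_F$. Only $\sigma=-1$ remains to be treated. By Lemma~\ref{lem:reduced} and the chain rule,
\[
b\equiv\widetilde Pk+\sum_{i,z}\widetilde P_z\,(\partial_zg_i)(\partial_iG)\pmod{\mathcal I}
\]
for some $\widetilde P,\widetilde P_z\in\D_{X\times W,0}[t]$. Consider the terms of $(\partial_zg_i)(\partial_iG)\,\Xi$. Those with $\nu_i\ge1$ contain $x_i(\partial_iG)\Omega$. Those with $\nu_i=0$ vanish unless $i$ is neutral. Property (e) thus gives $S(b)\in\Ec\otimes\C[\![t]\!]$, and we conclude as in \eqref{eq:conclusion}.
\end{proof}

\subsection{Completion of the proofs}

\begin{theorem}\label{thm:main}
Suppose that $g_0,\ldots,g_d$ satisfy \eqref{eq:R}. Then $B_{F,0}\cdot Z_F(\varphi;s)\subseteq\C[s]$ for every $\varphi\in\T^r$. If $r=1$, then $F$ satisfies \eqref{eq:R}.
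\end{theorem}

\begin{proof}
Consider the term of \eqref{eq:composition} indexed by $\psi$ and $u^0$, and define $\mu_i$ as in Theorem~\ref{thm:transfer}. By \eqref{eq:R}, the function $Z_{g_i}(\psi_i;-u_i)$ has a pole of order at most $\mu_i$ at $u_i^0$. The term is therefore a linear combination, with constant coefficients, of the derivatives $(\partial_u^lZ_G)(\varphi,\psi;s,u^0)$ with $l_i<\mu_i$ for all $i$. Both assertions follow from Theorem~\ref{thm:transfer}.
\end{proof}

\begin{corollary}\label{cor:qo}
Every quasi-ordinary tuple satisfies \eqref{eq:SM}, and every quasi-ordinary germ satisfies \eqref{eq:R}.
\end{corollary}

\begin{proof}
Choose adapted coordinates by Lemma~\ref{lem:adapted}, and take $g_i=x_i$.
\end{proof}

\begin{corollary}\label{cor:iterate}
Every germ in $\mathscr K$ satisfies \eqref{eq:R}. If $g_0,\ldots,g_d\in\mathscr K$, then the tuple $G(g_0,\ldots,g_d)$ satisfies \eqref{eq:SM}.
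\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} and induct on the number of substitutions.
\end{proof}

\subsection{Examples}

The first example has a pole that is not visible on the transversal plane curves.

\begin{example}
Let $F=(y,\,y-x_1x_2)$. There is one vertex $v\neq o$, and $a_{v,1}=a_{v,2}=s_1+s_2+2$. Formula \eqref{eq:tree} gives
\[
Z^{\mathrm{top}}_{F,0}=\frac1{s_1+s_2+2}\Bigl(1+\frac1{(s_1+1)(s_2+1)}\Bigr).
\]
Away from the origin the divisor of $F$ has normal crossings, so the hyperplane $s_1+s_2+2=0$ is polar only at the origin. Along it the puncture $\infty$ is closed, and $c_v$ vanishes to first order. This is the case $n'=2$ of Lemma~\ref{lem:line}.
\end{example}

The second example shows why the paths are needed.

\begin{example}\label{ex:exact}
Let $q=z_1^2+\cdots+z_4^2$ and $f=y^2(y^2-q^2)$, so that $G=y^2(y^2-x_1^2)$. One blow-up gives $Z^{\mathrm{top}}_{q,0}=2/((s+1)(s+2))$ and $Z^{(e)}_{q,0}=0$ for $e\ge2$. With $u_0=1$,
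\[
Z_G(s,u_1)=\frac1{4s+u_1+1}\Bigl(-2+\frac1{u_1}+\frac1{2s+1}+\frac2{s+1}\Bigr).
\]
By \eqref{eq:composition}, $Z^{\mathrm{top}}_{f,0}=2Z_G(s,1)-2Z_G(s,2)$, which has a pole at $s=-3/4$. At this value the form on the line is
\[
Y^{-3/2}(Y^2-1)^{-3/4}\,dY=d\bigl(2\,Y^{-1/2}(Y^2-1)^{1/4}\bigr).
\]
So all of its periods over closed twisted cycles vanish. However, the primitive is nonzero at $\infty$, where the exponent is $2$. The path through this exit shows that $b_f(-3/4)=0$.
\end{example}

\section{Summary and further questions}\label{sec:summary}

We have proved the multivariable Strong Monodromy Conjecture with multiplicities for all quasi-ordinary tuples, and for the tuples obtained from them by substituting germs that satisfy \eqref{eq:R}. We do not prove the conjecture for arbitrary tuples in dimension three or more. We also do not treat motivic or $p$-adic zeta functions.

The quasi-ordinary hypothesis enters only through Theorem~\ref{thm:functional}. Proposition~\ref{prop:composition} and the arguments of Section~\ref{sec:proof} apply to any tuple $G$ that admits functionals with properties (a)--(e). Their existence for all $G$ would imply \eqref{eq:SM} in general. The present construction relies on the fact that the exceptional strata are curves arranged along a tree. To go further, one would need an analogue of Lemma~\ref{lem:line} on strata of higher dimension.

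\begin{thebibliography}{99}

\bibitem{Abhyankar} S.~S. Abhyankar, \emph{On the ramification of algebraic functions}, Amer. J. Math. \textbf{77} (1955).

\bibitem{AKMW} D.~Abramovich, K.~Karu, K.~Matsuki, and J.~W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. \textbf{15} (2002).

\bibitem{ACLM} E.~Artal Bartolo, Pi.~Cassou-Nogu\`es, I.~Luengo, and A.~Melle Hern\'andez, \emph{Quasi-ordinary power series and their zeta functions}, Mem. Amer. Math. Soc. \textbf{178} (2005), no.~841.

\bibitem{AGGL} E.~Artal Bartolo, P.~D. Gonz\'alez P\'erez, M.~Gonz\'alez Villa, and E.~Le\'on Cardenal, \emph{Denef--Loeser zeta functions of suspensions and L\^e--Yomdin singularities}, arXiv:2604.24523.

\bibitem{BV} D.~Bath and W.~Veys, \emph{The Strong Monodromy Conjecture for a class of homogeneous polynomials in three variables}, arXiv:2602.20922.

\bibitem{Blanco} G.~Blanco, \emph{Topological roots of the Bernstein--Sato polynomial of plane curves}, arXiv:2406.09034.

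\bibitem{Budur} N.~Budur, \emph{Bernstein--Sato ideals and local systems}, Ann. Inst. Fourier \textbf{65} (2015).

\bibitem{DY} D.~Davis and R.~Yang, \emph{Multivariate $V$-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements}, arXiv:2605.25314.

\bibitem{DM} P.~Deligne and G.~D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES \textbf{63} (1986).

\bibitem{DL92} J.~Denef and F.~Loeser, \emph{Caract\'eristiques d'Euler--Poincar\'e, fonctions z\^eta locales et modifications analytiques}, J. Amer. Math. Soc. \textbf{5} (1992).

\bibitem{DL99} J.~Denef and F.~Loeser, \emph{Motivic exponential integrals and a motivic Thom--Sebastiani theorem}, Duke Math. J. \textbf{99} (1999).

\bibitem{GP} P.~D. Gonz\'alez P\'erez, \emph{Toric embedded resolutions of quasi-ordinary hypersurface singularities}, Ann. Inst. Fourier \textbf{53} (2003).

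\bibitem{GLM} G.~Guibert, F.~Loeser, and M.~Merle, \emph{Composition with a two variable function}, Math. Res. Lett. \textbf{16} (2009).

\bibitem{Kato} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic Analysis, Geometry, and Number Theory, Johns Hopkins Univ. Press, 1989.

\bibitem{Loeser} F.~Loeser, \emph{Fonctions d'Igusa $p$-adiques et polyn\^omes de Bernstein}, Amer. J. Math. \textbf{110} (1988).

\bibitem{Nemethi} A.~N\'emethi, \emph{Generalized local and global Sebastiani--Thom type theorems}, Compositio Math. \textbf{80} (1991).

\bibitem{Sabbah} C.~Sabbah, \emph{Proximit\'e \'evanescente II}, Compositio Math. \textbf{64} (1987).

\bibitem{Saito94} M.~Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France \textbf{122} (1994).

\bibitem{Saito26} M.~Saito, \emph{Strong monodromy conjecture for defining polynomials of projective hypersurfaces having only weighted homogeneous isolated singularities}, arXiv:2602.24153.

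\bibitem{Tan} S.~Tan, \emph{The Multivariable Strong Monodromy Conjecture for Plane Curves}, arXiv:2608.26087.

\bibitem{Wu} L.~Wu, \emph{The strong monodromy conjecture for hyperplane arrangements}, arXiv:2605.25335.

\end{thebibliography}

\end{document}
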